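\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}

\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\numequiv{\equiv_{\rm num}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\NS}{NS}

\begin{document}

\title{Volumes modulo one and bounded primitive negativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bauer, Harbourne, K\"uronya and Nickel proved that a smooth projective surface has bounded volume denominators if and only if it has bounded primitive negativity. This note gives a short proof, in which the harder implication comes down to one congruence. The same congruence leads to a better bound, and it shows that the fractional parts of the volumes on a surface form either a finite set or a dense subset of the unit interval.
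\end{abstract}

\section*{Introduction}

The Bounded Negativity Conjecture predicts that the self-intersections of the irreducible curves on a smooth complex projective surface are bounded below (see \cite{Duke} for background). Conditions of this kind can be expressed through the arithmetic of linear series. Bauer, Pokora and Schmitz \cite{BPS} showed that a surface has bounded negativity exactly when the Zariski decompositions of its integral divisors have bounded denominators. Bauer, Harbourne, K\"uronya and Nickel found the counterpart for the volume
\[
   \vol(L)=\limsup_{m\to\infty}\frac{h^0(X,mL)}{m^2/2}\,.
\]
It involves the primitive class on the ray of a curve in place of the curve itself.

\begin{introtheorem}[{\cite[Theorem 1]{BHKN}}]\label{thm:main}
Let $X$ be a smooth projective surface over an algebraically closed field. Each of the following two properties implies the other.
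\begin{itemize}
\item[\rm(i)] \emph{Bounded volume denominators:} for some integer $d\ge1$, the volumes of all big line bundles on $X$ are rational with denominator at most $d$.
\item[\rm(ii)] \emph{Bounded primitive negativity:} for some integer $b\ge1$, one has $F^2\ge-b$ whenever $F\in\NS(X)$ is primitive and a positive multiple of $F$ is the class of a reduced irreducible curve.
\end{itemize}
\end{introtheorem}

The aim of this note is a simpler proof of this theorem. The main work in \cite{BHKN} lies in (i)~$\Rightarrow$~(ii). There one meets fractions $(A\cdot F)^2/F^2$ with $A$ ample, and one controls the cancellation in them by finding an $A$ for which $\gcd(F^2,A\cdot F)$ divides the discriminant of $\NS(X)$. This takes a lemma on common divisors of all the numbers $A\cdot F$, followed by the argument of \cite[Lemma 2.4]{BPS}. That argument proceeds by contradiction: it factors $F^2$, selects an ample class for each offending prime power, and forms a weighted sum of these classes.

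None of this analysis of common factors is needed. Modulo $\Z$, the fraction depends only on $A$ modulo $F^2\cdot\NS(X)$, and every residue class contains ample classes. So ampleness is no constraint, and one can write down a big line bundle $L$ with
\[
   \vol(L)\equiv\frac{\delta^2}{|F^2|}\pmod\Z\,,
\]
where $\delta$ is the absolute value of the discriminant. A positive fraction with denominator at most $d$ is at least $1/d$, and this bounds $|F^2|$.

Several ingredients are retained from \cite{BPS,BHKN}: the test divisors $A+mC$, the use of the discriminant, and the determinant argument for the easier implication (ii)~$\Rightarrow$~(i), which is only shortened here. In related work, Galindo, Monserrat and P\'erez-Callejo \cite{GMP} show that property (ii) is also equivalent to weighted bounded negativity, and they improve the negativity bound of \cite{BPS}. I know these two results only from the abstract of \cite{GMP} and make no claim about their proofs. They are not used below.

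Since the congruence gives the fractional part of a volume, and not just an estimate for its denominator, a few more lines yield the following supplement.

\begin{introtheorem}\label{thm:more}
Let $X$ be as above, with Picard number $\rho$.
\begin{itemize}
\item[\rm(a)] If {\rm(i)} and {\rm(ii)} hold, then the least admissible $d$ and $b$ satisfy
\[
   b\le\delta\,d\qquad\text{and}\qquad d\le b^{\rho-1}.
\]
For every value of $b$ there is a surface on which both are equalities.
\item[\rm(b)] The fractional parts of the volumes of big line bundles on $X$ form a finite set if {\rm(ii)} holds, and a dense subset of $[0,1]$ otherwise.
\end{itemize}
\end{introtheorem}

For comparison, the proof in \cite{BHKN} gives $b\le\delta^2d$ and $d\le b^{2\rho-2}$.

\section{Lattices and Zariski decompositions}

We fix terminology and state the classical facts that will be used. A \emph{lattice} is a free abelian group $M$ of finite rank with a nondegenerate integral symmetric bilinear form. We write $\delta(M)$ for the absolute value of the determinant of its Gram matrix. Every homomorphism $M\to\Z$ is given by pairing with a unique $x\in M\otimes\Q$, and Cramer's rule says that
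\begin{equation}\label{eq:cramer}
   x\in M\otimes\Q,\quad x\cdot M\subseteq\Z
   \qquad\Longrightarrow\qquad \delta(M)\,x\in M\,.
\end{equation}
We also use Hadamard's inequality: the determinant of a positive definite symmetric matrix is at most the product of its diagonal entries.

Divisors are integral unless stated otherwise, and curves are reduced and irreducible. As in \cite{BHKN}, classes are taken up to numerical equivalence. Thus $\NS(X)$ is a lattice of rank $\rho$, and $\delta=\delta(\NS(X))$.

\begin{definition}[Primitive classes]
A class $F\in\NS(X)$ is \emph{primitive} if its coordinates in a basis have no common factor. Equivalently, $\lambda(F)=1$ for some homomorphism $\lambda\colon\NS(X)\to\Z$.
\end{definition}

The ray of a curve $C$ contains exactly one primitive class $F$, and $C\numequiv kF$ for an integer $k\ge1$.

Finally, every big divisor $L$ has a unique \emph{Zariski decomposition} $L=P+N$ into $\Q$-divisors such that $P$ is nef, $N$ is effective (possibly zero), and the components of $N$ are orthogonal to $P$ and have negative definite intersection matrix. Moreover,
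\begin{equation}\label{eq:volume}
   \vol(L)=P^2\,.
\end{equation}
These facts go back to Zariski \cite{Zar} and hold in every characteristic; see also \cite[Chapter 14]{Bad} and \cite[Theorem 2.3.19 and Corollary 2.3.22]{Laz}.

\section{Volumes modulo one and bounded primitive negativity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) $\Rightarrow$ (ii). Let $C\numequiv kF$ be a curve, with $F$ primitive. We may assume that $n=-F^2$ is positive. We first show:
\begin{itemize}
\item[$(*)$] For every divisor $D$ there is a big divisor $L$ with
\[
   \vol(L)\equiv\frac{(D\cdot F)^2}{n}\pmod\Z\,.
\]
\end{itemize}
Fix an ample divisor $H$, and take an integer $m$ so large that $A=D+mnH$ is ample. The integer $a=A\cdot F$ is positive and congruent to $D\cdot F$ modulo $n$. The divisor $L=A+aC$ is big, being ample plus effective. Its Zariski decomposition is given by
\[
   P=A+\frac a{kn}\,C\,,\qquad N=\Big(a-\frac a{kn}\Big)C\,.
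\]
Indeed, $N$ is effective, $C^2<0$, $P\cdot C=ka-ka=0$, and $P\cdot C'\ge A\cdot C'>0$ for every other curve $C'$. Hence
\[
   \vol(L)=P^2=P\cdot A=A^2+\frac{a^2}n\,,
\]
which proves $(*)$.

As $F$ is primitive, there is an $x\in\NS(X)\otimes\Q$ with $x\cdot\NS(X)\subseteq\Z$ and $x\cdot F=1$. By \eqref{eq:cramer}, $\delta x$ is the class of a divisor $D$, and $D\cdot F=\delta$. By $(*)$, the positive number $\delta^2/n$ differs from a volume by an integer, so its denominator is at most $d$. Therefore $\delta^2/n\ge1/d$, that is,
\[
   F^2\ge-\delta^2d\,.
\]

(ii) $\Rightarrow$ (i). Let $L=P+N$ be the Zariski decomposition of a big divisor. By \eqref{eq:volume},
\[
   \vol(L)=P^2=L\cdot P=L^2-L\cdot N\,.
\]
This is an integer if $N=0$. Otherwise, let $F_1,\dots,F_r$ be the primitive classes on the rays of the components of $N$. Their Gram matrix is negative definite, so they form a basis of a lattice $M\subset\NS(X)$. We have $r\le\rho-1$, because $M\otimes\Q$ contains no ample class. The class of $N$ lies in $M\otimes\Q$, and the numbers $N\cdot F_i=L\cdot F_i$ are integers. By \eqref{eq:cramer}, the class of $\delta(M)N$ is integral, so $\delta(M)\vol(L)\in\Z$. Hadamard's inequality now bounds the denominator of $\vol(L)$ by
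\begin{equation}\label{eq:hadamard}
   \delta(M)\le\prod_{i=1}^r(-F_i^2)\le b^{\rho-1}\,,
\end{equation}
which does not depend on $L$.
\end{proof}

The existence of a divisor $D$ with $D\cdot F=\delta$ is the lattice fact that also underlies \cite[Lemma 2.5]{BPS} and \cite[Lemma 2.1]{BHKN}. The saving comes from $(*)$, which applies to this $D$ directly, whether or not it is ample.

\section{Sharp bounds and fractional parts of volumes}

Nothing in this section is needed for Theorem~\ref{thm:main}. We begin with an example for each of the two cases in Theorem~\ref{thm:more}.

\begin{example}\label{ex:hirzebruch}
The Hirzebruch surface $\mathbb F_n$, $n\ge1$, has $\rho=2$ and $\delta=1$. Its only negative curve is a section $C$ with $C^2=-n$. A fiber $D$ satisfies $D\cdot C=1$, so the class of $C$ is primitive and the least admissible $b$ is $n$. By $(*)$, some volume is congruent to $1/n$ modulo $\Z$. By \eqref{eq:hadamard}, no denominator exceeds $n$. So the least admissible $d$ is $n$ as well.
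\end{example}

\begin{example}
Let $Y$ be a smooth projective curve of genus $g\ge2$ over $\overline{\mathbb F}_q$ that is defined over $\mathbb F_q$, and let $X=Y\times Y$. This is the standard surface with unbounded negativity; its Zariski denominators are discussed in \cite[Example 3.1]{BPS}. The graph $\Gamma_e$ of the $q^e$-power Frobenius has $\Gamma_e^2=-q^e(2g-2)$. It has intersection number $1$ with a fiber of the first projection, so its class is primitive and (ii) fails. By $(*)$, each of the numbers $1/(q^e(2g-2))$ is the fractional part of a volume on $X$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:more}]
Throughout, $F$ is the primitive class on the ray of a negative curve, and $n=-F^2$.

(a) The second inequality is \eqref{eq:hadamard}, and Example~\ref{ex:hirzebruch} provides the cases of equality. It remains to show that $n\le\delta d$. Choose a basis of $\NS(X)$ whose first element is $F$. Let $t$ be the positive generator of the subgroup $F\cdot\NS(X)$ of $\Z$, and choose $D$ with $D\cdot F=t$. Each term in the Leibniz expansion of the Gram determinant contains either the corner entry $-n$, or two off-diagonal entries, one from the first row and one from the first column. In the second case the term is divisible by $t^2$. So $\delta\equiv ct^2\pmod n$ for some integer $c$, and $(*)$ gives a big divisor $L$ with
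\[
   \frac\delta n\equiv c\,\vol(L)\pmod\Z\,.
\]
Thus $\delta/n$ has denominator at most $d$, and so $\delta/n\ge1/d$.

(b) If (ii) holds, then the denominators are bounded, so only finitely many fractional parts occur. If (ii) fails, then $\varepsilon=\delta/\sqrt n$ can be made arbitrarily small by the choice of $F$. Take $D$ with $D\cdot F=\delta$. Given $s\in[0,1)$, put $j=\lfloor\sqrt s/\varepsilon\rfloor$. Applying $(*)$ to $jD$ shows that $(j\varepsilon)^2$ is the fractional part of a volume, and $0\le s-(j\varepsilon)^2\le2\varepsilon$. This proves density.
\end{proof}

\end{document}
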